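# Lateral photon diffusion in disordered slabs of any thickness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the photons that remain in a scattering slab of thickness $L$, using the full transport equation. At long times they spread along the slab with a coefficient $D_L$, for which we obtain an exact expression. For isotropic scattering we prove that $D_L$ exceeds the bulk value $D_0=cl^*/3$ at every thickness, with or without Fresnel reflection at the faces. For anisotropic scattering we find the leading correction in thick slabs, which changes sign at Henyey–Greenstein anisotropy $g=-1/5$. We also find the asymptotic law in thin index-matched slabs, where $D_L/D_0$ diverges exponentially in $1/L$.

## I. Introduction

Light diffuses in a turbid medium that is many transport mean free paths $l^*$ thick. A slab only a few $l^*$ thick is harder to describe. Most of the light leaves early, and what remains is a strongly selected sample of the original random walks.

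Pulse experiments on such slabs gave an apparent diffusion coefficient that fell with decreasing thickness [1]. Gopal, Ramakrishna, Sood and Kumar [2] then simulated the surviving photons. They found a negative velocity autocorrelation after the exit of the ballistic pulse, and modelled the motion by an Ornstein–Uhlenbeck process. They also concluded that the slope of the mean square displacement settles at $2/3$ of its bulk value, which amounts to $D_L=D_0$. The decay time was later computed numerically from the transport equation [3].

The closest work to ours is the large Monte Carlo study of Pattelli, Mazzamuto, Wiersma and Toninelli [4,5]. They observed $D_L\ge D_0$ for all simulated parameters, with $1\le L/l^*\le10$, $0\le g\le0.99$ and index contrasts from 0.6 to 2.2. They traced the effect to the selection of long flights and gave a dimensional argument for an enhancement of up to $3/2$. They left the relation between $D_L$ and the slab parameters open.

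In this paper we derive that relation. We prove the observed inequality for isotropic scattering, at all thicknesses and all these index contrasts. For general phase functions we determine $D_L$ in both limits of the thickness. The enhancement turns out to be unbounded, and sufficiently backward scattering reverses it in thick slabs.

The existence of a slowest decay mode is classical in neutron transport, beginning with Lehner and Wing [6]. Our proof of convergence to it uses a minorization of the kind in Ref. [7].

Section II defines the random walk and derives the formula for $D_L$. Section III treats isotropic scattering at every thickness, and Section IV treats anisotropic scattering. Section V returns to the Ornstein–Uhlenbeck process, and Section VI concludes.

## II. The photon random walk

We set $c=1$. A photon moves in $|z|<L/2$ with direction $\Omega$, and $\mu=\Omega_z$. Angular averages are written $\langle\cdot\rangle$, and $(f,f')=\int dz\,\langle ff'\rangle$.

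The photon scatters at rate $\sigma=1/l_s$, with a phase function satisfying $\langle p\rangle=1$ and $p\ge p_{\min}>0$. Put
$$Kf(\Omega)=\langle p(\Omega\cdot\Omega')f(\Omega')\rangle_{\Omega'},\qquad \mathcal C=\sigma(1-K).$$
On spherical harmonics of degree $n$, $\mathcal C$ is multiplication by a number $\sigma_n$. Here $\sigma_0=0$, $\sigma_1=1/l^*$, and $\sigma p_{\min}\le\sigma_n\le2\sigma$ for $n\ge1$. The Henyey–Greenstein (HG) function has $\sigma_n=\sigma(1-g^n)$.

At a face the photon is specularly reflected with probability $R(|\mu|)$, and otherwise escapes. We assume $R<1$ on a set of positive measure. Let $T$ be the escape time and $S(t)=\Pr(T>t)$.

**Theorem 1.** For every $L$ there are constants $\lambda\in(0,\sigma)$, $\delta>0$ and $D_L$ such that, for a photon launched inside the slab in any direction,
$$S(t)=Ae^{-\lambda t}[1+O(e^{-\delta t})],\qquad \mathbb E[\Delta r^2\mid T>t]=4D_Lt+B+O(e^{-\delta t}).$$
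The constants $A>0$ and $B$ depend on the launch. $D_L$ is given by Eq. (3) below.

*Proof.* Write $X=(z,\Omega)$ and $U_tf(X)=\mathbb E_X[f(X_t);T>t]$. Let $V_t$ be the same operator without scattering, and put
$$G_s=\int_0^\infty e^{-s\ell}V_\ell\,d\ell,\qquad M_s=\sigma KG_s .$$

*The slowest mode.* Since $\mu\partial_zG_sf=sG_sf-f$, the function $G_sf$ is Lipschitz in $z$ away from $\mu=0$. Together with the integrability of $p$, this makes $M_s$ compact on continuous functions. Since $p\ge p_{\min}$, $M_s^2$ sends nonzero nonnegative functions to strictly positive ones. By the Krein–Rutman theorem, the spectral radius of $M_s$ is a simple eigenvalue with a positive eigenfunction.

This eigenvalue is continuous and strictly decreasing in $s$. It is below 1 at $s=\sigma$, because $M_\sigma1<1$. It diverges as $s\to0$, because
$$M_s1\ge\tfrac12\sigma p_{\min}\int_0^{L/2}E_1(su)\,du,$$
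where $E_1$ is the exponential integral.

Fix $s$ and $F>0$ with $M_sF=F$, and put
$$\lambda=\sigma-s,\qquad G=G_s,\qquad h=GF .$$
By simplicity, $F$ is independent of azimuth and invariant under $(z,\mu)\to(-z,-\mu)$. Conditioning on the first collision gives $U_th=e^{-\lambda t}h$.

Let $J$ denote the flip $\mu\to-\mu$. Reciprocity gives $U_t^\dagger=JU_tJ$ and $G^\dagger=JGJ$. Hence $\psi=Jh$ satisfies $U_t^\dagger\psi=e^{-\lambda t}\psi$. Put $N=(\psi,h)$.

*Convergence.* Let $b=\int_0^1V_\ell1\,d\ell$. As $V_\ell1$ is nonincreasing in $\ell$, $h$ lies between two positive multiples of $b$, and $U_11\le(1+\sigma)b$.

Consider paths of duration $t_0=L+3$ with exactly two collisions, at times in $(0,1)$ and $(L+1,L+2)$. The first collision occurs with probability at least $\sigma e^{-\sigma}b$. The second flight can end anywhere in the slab, with density at least $p_{\min}/(2L+4)$. So $X_{t_0}$ has density at least a constant times $b(X_0)$ on the set $|z|<L/4$, $|\mu|<L/8$.

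The Markov semigroup $f\mapsto e^{\lambda t}U_t(hf)/h$ therefore satisfies Doeblin's condition. It converges uniformly and exponentially to its invariant density $\psi h/N$. Applying this to the bounded function $U_1f/h$ gives, in the supremum norm,
$$e^{\lambda t}U_t=\mathcal P+\mathcal E_t,\qquad \mathcal Pf=h\,\frac{(\psi,f)}{N},\qquad\|\mathcal E_t\|\le Ce^{-\delta t}.\tag{1}$$
This proves the formula for $S(t)$.

*Spreading.* The displacement $x_t=\int_0^t\Omega_x\,dt'$ satisfies
$$\mathbb E[x_t^2;T>t]=2\int_{0<t_1<t_2<t}U_{t_1}\Omega_xU_{t_2-t_1}\Omega_xU_{t-t_2}1\;dt_1dt_2 .\tag{2}$$
Insert (1) in each factor. In the middle factor $\mathcal P$ contributes nothing, because it acts on a function of zero azimuthal mean. After removing $e^{-\lambda t}$, the term with $\mathcal P$ in both outer factors is $2D_Lt\,\mathcal P1$ plus a constant, up to exponentially small errors, where
$$D_L=\frac{(\Omega_x\psi,w)}{N},\qquad w=\int_0^\infty e^{\lambda t}U_t(\Omega_xh)\,dt=G(\Omega_xh+\sigma Kw).\tag{3}$$
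The other three terms converge exponentially to constants. The $y$ direction is identical, and the conditional mean of $\Delta z^2$ converges by (1). Dividing by $S(t)$, and reducing $\delta$ if necessary, completes the proof. ∎

The final function 1 in (2) can be replaced by the probability of leaving through a given face in the next unit of time. Thus $D_L$ also governs the width of the transmitted and reflected light measured in Refs. [4,5].

The function $w$ lies in the *lateral sector*, by which we mean functions of the form $\cos(\text{azimuth})\times f(z,\mu)$. From (3) and reciprocity,
$$N=(JF,G^2F),\qquad D_LN=(JF,\Omega_x^2G^3F)+\sigma(\Omega_xJG^2F,Kw).\tag{4}$$

## III. Photon diffusion in confined geometries

A photon can postpone its escape by turning back towards the mid-plane, or by flying nearly parallel to the faces. The first mechanism reverses the velocity autocorrelation, and the second speeds up the lateral spreading. We now prove both effects for isotropic scattering.

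**Theorem 2.** Let $p=1$ and let $R$ be nonincreasing in $|\mu|$. Then, for every $L$,
$$D_L>D_0\qquad\text{and}\qquad D_L>\frac1{4(\sigma-\lambda)} .$$

Theorems 4 and 5 will show that neither constant can be improved.

The hypothesis covers Fresnel reflection of unpolarized light for index ratios up to $2+\sqrt3$, in either direction. Outside the range of total reflection,
$$R=\tfrac12[\tanh^2(u+v)+\tanh^2(u-v)],$$
where $e^{2u}\ge1$ is the ratio of the indices and $e^{2v}\ge1$ is the ratio of the two direction cosines. The variable $v$ grows as $|\mu|$ falls. The inequality $\partial_vR\ge0$ is clear for $v\ge u$. For $v<u$ it reads $\operatorname{artanh}(\tanh v/\tanh u)\ge3\operatorname{artanh}(\tanh u\tanh v)$, which holds when $\tanh^2u\le1/3$.

*Proof.* Here $F=F(z)$ and $Kw=0$. Normalize $\int F^2dz=1$. For $0<\mu\le1$ define
$$W(\Delta,\mu)=\frac12\sum_\pm\int F(z)\,(V_{\Delta/\mu}F)(z,\pm\mu)\,dz,$$
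$$I_n(\mu)=\frac{s^n}{(n-1)!}\int_0^\infty\ell^{n-1}e^{-s\ell}\,W(\mu\ell,\mu)\,d\ell .$$
All integrals over $\mu$ below run from 0 to 1. Put
$$\alpha=\frac s\sigma,\qquad H=\int I_2\,d\mu,\qquad Y=\frac32\int(1-\mu^2)I_3\,d\mu .$$
The eigenvalue equation and (4) give
$$\int I_1\,d\mu=\alpha,\qquad D_L=\frac{Y}{3sH},\qquad \frac{D_L}{D_0}=\frac{Y}{\alpha H}.\tag{5}$$
We must show that $Y>\alpha H$. We use two properties of $W$.

*Monotonicity.* Sorting flights by their number of reflections gives $W=\sum_mR(\mu)^mw_m(\Delta)$ with $w_m\ge0$. So $W$ is nonnegative, and nonincreasing in $\mu$ at fixed $\Delta$. The substitution $u=s\mu\ell$ gives
$$Y-\frac34\int(1+\mu^2)I_2\,d\mu=\frac34\int_0^\infty u\,du\int W(u/s,\mu)\,\partial_\mu\!\left[(\mu^{-1}-\mu)e^{-u/\mu}\right]d\mu\ \ge0 .\tag{6}$$
The sign follows by parts, since the bracket is nonnegative and vanishes at both ends. In particular $Y>3H/4$, which is the second claim of the theorem.

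*Positive definiteness.* For fixed $\mu$, $V_\ell$ is a contraction semigroup on square-integrable functions of $(z,\pm)$. Its real diagonal matrix elements, extended evenly in $\ell$, are positive definite [8]. By Bochner's theorem, $W(\mu\ell,\mu)$ is the mean of $\cos(s\omega\ell)$ over some probability law for $\omega$.

Put $\xi=1/(1+\omega^2)$. Then $I_1$, $I_2$ and $I_3$ are the means of $\xi$, $2\xi^2-\xi$ and $4\xi^3-3\xi^2$. Now
$$4\xi^3-3\xi^2-2(2\xi^2-\xi)+1=(1-\xi)^2(1+4\xi)\ge0 .$$
This, the positivity of $W$, and Jensen's inequality give
$$I_3\ge(2I_2-1)_+,\qquad H\ge2\alpha^2-\alpha .\tag{7}$$

*Combination.* For any $\theta\in[0,1]$, Eqs. (6) and (7) imply
$$Y\ge\int\left[\tfrac34\theta(1+\mu^2)I_2+\tfrac32(1-\theta)(1-\mu^2)(2I_2-1)_+\right]d\mu .\tag{8}$$
There are three cases.

(i) If $\alpha\le3/4$, then $Y>3H/4\ge\alpha H$.

(ii) If $3/4\le\alpha\le5/6$, take $\theta=8/9$. The integrand in (8), minus $I_2$, equals
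$$\tfrac13(2\mu^2-1)I_2+\tfrac16(1-\mu^2)(2I_2-1)_+ .$$
Its minimum over $I_2\ge0$ is $\min\{0,(2\mu^2-1)/6\}$, whose integral is $-\sqrt2/18$. Hence
$$Y-\alpha H\ge(1-\alpha)(2\alpha^2-\alpha)-\sqrt2/18 .$$
The cubic is concave on this interval. Its end values $3/32$ and $5/54$ both exceed $\sqrt2/18$.

(iii) If $5/6\le\alpha<1$, take $\theta=4/5$ and replace $(2I_2-1)_+$ by $2I_2-1$. This gives $Y\ge(6H-1)/5$, and so
$$Y-\alpha H\ge\left(\tfrac65-\alpha\right)(2\alpha^2-\alpha)-\tfrac15=\tfrac15(1-\alpha)(10\alpha^2-7\alpha-1)>0 .\qquad∎$$

We turn to the launch used in Ref. [2], from the mid-plane along $+z$. The velocity autocorrelation of the survivors is $C(t)=\mathbb E[\mu_t\mid T>t]$.

No photon reaches a face before $t=L/2$. Until then $C(t)=e^{-t/l^*}$, and the slope of the mean square displacement is $6D_0(1-e^{-t/l^*})$. The reduced slope just before the ballistic exit is therefore the ordinary bulk transient. After that exit, Ref. [2] reported a negative $C(t)$ in thin slabs only. In fact the sign does not depend on the thickness.

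**Theorem 3.** Let $p=1$ and $R=0$. For every $L$, $C(t)<0$ for all $t>L/2$.

*Proof.* Condition on the collision times $t_1<\dots<t_n\le t$. Survival requires $n\ge1$ and $t_1<L/2$, and the first collision is at $z=t_1>0$. A last flight of duration $\ell$ from $z$ contributes
$$f(z)=\frac12\int_{-1}^1\mu\,\mathbf 1(|z+\mu\ell|<L/2)\,d\mu,$$
which is odd in $z$ and nonpositive for $z>0$.

Each intermediate flight acts on $f$ through the kernel $k(z,z')=\mathbf 1(|z-z'|<\ell)/2\ell$, restricted to the slab. Since $k(z,z')\ge k(z,-z')$ for $z,z'>0$, both properties of $f$ are preserved. Every contribution to $C(t)$ is thus nonpositive. For $n=1$ it is strictly negative, because $z+\ell=t>L/2$. ∎

## IV. Anisotropic scattering in thick and thin slabs

We first consider a thick slab, with arbitrary $p$ and $R$ held fixed.

**Theorem 4.** As $L\to\infty$, $\lambda=O(L^{-2})$ and
$$\frac{D_L}{D_0}=1+2\lambda l^*\left(1-\frac{4\sigma_1}{5\sigma_2}\right)+O(\lambda^{9/8}).\tag{9}$$

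For HG scattering the correction is $2\lambda l^*(1+5g)/[5(1+g)]$. Thick slabs therefore have $D_L>D_0$ for $g>-1/5$ and $D_L<D_0$ for $g<-1/5$.

The coefficient is the one suggested by the infinite-medium expansion of the decay rate in the buckling [9]. The theorem shows that the boundary layers do not alter it, for any reflectivity.

*Proof.* Take $l^*=1$. Norms are in $L^2$ unless stated otherwise.

*The decay rate.* Reflection only lowers $\lambda$, so for this step let $R=0$. For small $q$, perturbation theory gives the operator $\mathcal C-iq\mu$ a simple eigenvalue $\lambda_q=O(q^2)$, with eigenfunction $u=1+O(q)$ uniformly in $\Omega$. The eigenvalue is real, because the operator commutes with $J$ followed by complex conjugation.

Take $q=2\pi/L$ and $f=\operatorname{Re}(e^{iqz}u)$. Then $f$ is close to 1 on the mid-plane and negative on the faces. Stopping the martingale $e^{\lambda_qt}f(X_t)$ at $T$ shows that $e^{\lambda_qt}S(t)$ stays bounded below. Hence $\lambda\le\lambda_q$.

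*The mode.* The function $\psi$ solves $\mu\partial_z\psi+\mathcal C\psi=\lambda\psi$, with $\psi_{\rm in}=R\psi_{\rm out}$ on the faces. Expand $\psi=\sum(2n+1)\psi_n(z)P_n(\mu)$, and put
$$\phi=\psi_0,\qquad j=\psi_1,\qquad k=\phi+2\psi_2=3\langle\mu^2\psi\rangle,\qquad r=\psi-\phi-3j\mu .$$
Normalize $\|\phi\|=1$. The first moment equations and the energy identity are
$$j'=\lambda\phi,\qquad k'=-3(1-\lambda)j,\qquad 5(\sigma_2-\lambda)\psi_2=-2j'-3\psi_3',\tag{10}$$
$$\lambda\|\psi\|^2=\frac12\int_0^1\mu(1-R^2)\,\psi(L/2,\mu)^2d\mu+\sum_{n\ge1}(2n+1)\sigma_n\|\psi_n\|^2 .\tag{11}$$
Thus $\|\psi-\phi\|$ and $\|\mu\partial_z\psi\|$ are $O(\lambda^{1/2})$. Since $j(0)=0$, we have $j^2\le2\|j\|\|j'\|$, so $\sup|j|=O(\lambda^{3/4})$.

Let $\bar\phi$ be the mean of $\phi$ over the unit layer next to $z=L/2$. The bounds just obtained show that $\mu[\psi(L/2,\mu)-\bar\phi]$ is $O(\lambda^{1/2})$ in $L^2(d\mu)$. The boundary term of (11) then forces $\bar\phi=O(\lambda^{1/2})$, and so $k(\pm L/2)=O(\lambda^{1/2})$. Also $|\psi_3|\le\frac32|j|$ on the faces, since $\psi\ge0$ and $|P_3(\mu)|\le\frac32|\mu|$.

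Multiply the first equation of (10) by $k$ and integrate by parts. This gives the first estimate below, and (11) then gives the second:
$$3\|j\|^2=\lambda+O(\lambda^{5/4}),\qquad \|r\|=O(\lambda^{5/8}).\tag{12}$$
The same operation on the third equation of (10) gives
$$(\phi,\psi_2)=-\frac{2\lambda}{5\sigma_2}+O(\lambda^{9/8}).\tag{13}$$

*The coefficient.* Let $\mathcal A=\mu\partial_z+\mathcal C-\lambda$ act on the lateral sector, with the boundary condition of $\psi$. There $\|\mathcal A^{-1}\|\le(\sigma p_{\min}-\lambda)^{-1}$ and $\mathcal A^\dagger=J\mathcal AJ$. Equation (3) reads $D_LN=(J\Omega_x\psi,\mathcal A^{-1}\Omega_x\psi)$.

Define the bounded operator $Z=\Omega_x-\mathcal C\Omega_x+\Omega_x\mathcal C$, and put $e=Z\psi$. Then $\mathcal A(\Omega_x\psi)=\Omega_x\psi-e$. Using this twice gives the exact identity
$$\left(D_L-\tfrac13\right)N=(J\psi,\mathcal X\psi)+(Je,\mathcal A^{-1}e),\qquad \mathcal X=\Omega_x^2+\Omega_xZ-\tfrac13 .\tag{14}$$

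We have $Z1=0$ and $Z\mu=(2-\sigma_2)\Omega_x\mu$. Hence $e=3(2-\sigma_2)j\Omega_x\mu+O(\lambda^{5/8})$.

Let $\tilde\jmath$ be $j$ cut off to zero over unit layers at the faces. Then $\tilde\jmath\,\Omega_x\mu$ satisfies the boundary condition, and $\mathcal A(\tilde\jmath\,\Omega_x\mu)=\sigma_2j\Omega_x\mu+O(\lambda^{3/4})$. With $\langle\Omega_x^2\mu^2\rangle=1/15$ and (12), we obtain
$$(Je,\mathcal A^{-1}e)=-\frac{(2-\sigma_2)^2}{5\sigma_2}\lambda+O(\lambda^{9/8}).$$

In the first term of (14), insert $\psi=\phi+3j\mu+r$. The operator $\mathcal X$ commutes with $J$ and satisfies
$$\mathcal X1=\Omega_x^2-\tfrac13,\qquad \mathcal X^\dagger1=(1+\sigma_2)\left(\Omega_x^2-\tfrac13\right),\qquad \langle\mu\mathcal X\mu\rangle=\frac{3-\sigma_2}{15}-\frac19 .$$
The azimuthal mean of $\Omega_x^2-\frac13$ is $-P_2(\mu)/3$. So the $\phi\phi$ and $\phi j$ terms vanish, and the $jr$ and $rr$ terms are $O(\lambda^{9/8})$. What remains is
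$$(J\psi,\mathcal X\psi)=\lambda\left(\frac13-\frac{3-\sigma_2}5\right)-\frac{2+\sigma_2}{3}(\phi,\psi_2)+O(\lambda^{9/8}).$$
By (13), the right side of (14) is $\frac23\lambda\left(1-\frac4{5\sigma_2}\right)+O(\lambda^{9/8})$. Since $N=1+O(\lambda)$, Eq. (9) follows. ∎

In a thin slab the survivors travel almost in the plane, so scattering between in-plane directions controls the motion. Let $\bar p(\mu,\mu')$ be the azimuthal average of $p$, and put
$$a=\bar p(0,0),\qquad \kappa=\int_0^1\left[\frac{\bar p(0,m)^2}{a^2}-1\right]\frac{dm}m .$$
We write $\gamma$ for Euler's constant.

**Theorem 5.** Let $R=0$ and let $p$ be Lipschitz on $[-1,1]$. As $\tau=L/l_s\to0$,
$$\sigma-\lambda=\frac1L\exp\left(-\frac2{a\tau}+\frac32-\gamma+\kappa\right)\left[1+O\!\left(\tau\ln\frac1\tau\right)\right],\tag{15}$$
$$D_L=\frac{1+O(\tau)}{4(\sigma-\lambda)} .\tag{16}$$

For $p=1$, Eq. (15) reflects the classical collision probability of a thin slab [10]. The factor $1/4$ in (16) is the same for all these phase functions.

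*Proof.* Take $\sigma=1$, $y=z/L$ and $\epsilon=sL<L$. With $\eta=\operatorname{sgn}(y'-y)$, the eigenvalue equation is
$$F(y,\mu)=\frac L2\int dy'\int_0^1\frac{dm}m\,e^{-\epsilon|y-y'|/m}\,\bar p(\mu,\eta m)\,F(y',\eta m).\tag{17}$$
Normalize $\int F(y,0)\,dy=1$. We have $|\bar p(\mu,m)-\bar p(\mu,0)|\le C|m|$. Since $F=Kh$ and $\bar p\ge p_{\min}$, it follows that $|F(y,m)-F(y,0)|\le C|m|\,\|F\|_\infty$.

Now use $\int_0^1e^{-u/m}dm/m=-\ln u-\gamma+O(u)$. Equation (17) becomes
$$F=\frac L2\left[\bar p(\mu,0)\ln\frac1\epsilon+O(\|F\|_\infty)\right].$$
Comparing with the normalization gives $F=\bar p(\mu,0)/a+O(L\|F\|_\infty)$. Hence $\|F\|_\infty=O(1)$ and
$$F=\bar p(\mu,0)/a+O(L).\tag{18}$$

Set $\mu=0$ in (17) and integrate over $y$. Split $\bar p(0,m)F(y',\eta m)$ into $aF(y',0)$ and a remainder.

Since $\iint\ln|y-y'|\,dy\,dy'=-3/2$, the first part contributes $a[\ln(1/\epsilon)-\gamma+3/2]+O(L)$ to the integral.

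The remainder equals $\bar p(0,m)^2/a-a+O(\min\{m,L\})$, and is itself $O(m)$. It therefore contributes $a\kappa+O(L\ln(1/L))$. The two contributions add up to $2/L$, which is (15).

For (16), change variable in (4) from $m$ to the flight duration $\ell=|z-z'|/m$. This gives
$$N=\frac12\iint dz\,dz'\int_{|z-z'|}^\infty e^{-s\ell}F(z,-\eta m)F(z',\eta m)\,d\ell .$$
The first term of $D_LN$ is the same integral with an extra factor $\ell(1-m^2)/4$. The product of the $F$'s is $1+O(L)+O(m)$, and $s$ is exponentially small. Therefore
$$N=\frac{L^2}{2s}[1+O(L)],\qquad (JF,\Omega_x^2G^3F)=\frac{L^2}{8s^2}[1+O(L)] .$$

It remains to bound the last term in (4). The same change of variable gives $\langle G^2F\rangle=O(L/s)$ uniformly in $z$. By (3),
$$Kw=K\Omega_xG^2F+M_sKw .$$
On the lateral sector, the kernel of $K$ is bounded in modulus by $\bar p-p_{\min}\le(1-p_{\min}/p_{\max})\bar p$. Thus $M_s$ is a strict contraction there, uniformly in $L$, in the supremum norm weighted by $1/F$.

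It follows from (18) that $Kw=O(L/s)$. The last term in (4) is then $O(L^3/s^2)$, which proves (16). ∎

For HG scattering with $g\ge0$, $a=2\mathsf E/[\pi(1-g)]$, where $\mathsf E$ is the complete elliptic integral of the second kind with modulus $2\sqrt g/(1+g)$. Hence
$$D_L\sim\frac{cL}4\,e^{\gamma-3/2-\kappa}\exp\left[\frac{\pi(1-g)^2}{\mathsf E}\,\frac{l^*}L\right].$$
The enhancement has no upper bound. Moreover, two media with equal $l^*$ and different $g$ can differ by an exponentially large factor, so the similarity relation fails in this limit.

**Corollary.** For HG scattering with $R=0$ there is $g_0>0$ such that $D_L>D_0$ for all $L$ and all $|g|<g_0$.

*Proof.* The error constants in Theorems 4 and 5 are uniform for $|g|\le1/10$. The inequality therefore holds outside a fixed compact interval of thicknesses.

After rescaling $z$, the operators $G_s$ and $M_s$ depend continuously in norm on $(s,g,L)$. So $s$, $F$ and $Kw$, and hence $D_L$, are continuous in $(g,L)$. Theorem 2 and compactness finish the proof. ∎

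## V. The Ornstein–Uhlenbeck process

In the Ornstein–Uhlenbeck model of Ref. [2], the three Cartesian components of the motion are independent. Escape depends only on the $z$ component, so conditioning on survival leaves the lateral motion unchanged. This holds whether the boundaries are imposed exactly or by images, and whether they are fixed or moving. The model therefore gives $D_L=D_0$ at every thickness.

For the photon walk, Theorem 1 shows that the normalized slope, averaged over any fixed time window, tends to $\frac23D_L/D_0$. For isotropic scattering this is always above $2/3$, and in thin index-matched slabs it is arbitrarily large.

The difference comes from the fixed speed of light. A small $|\mu|$ forces a large lateral velocity, and the Ornstein–Uhlenbeck process has no such coupling.

## VI. Conclusions

Photons surviving in a slab diffuse along it with a coefficient $D_L$ determined by the slowest mode through Eq. (3). For isotropic scattering, confinement raises this coefficient at every thickness, including with Fresnel reflection. For anisotropic scattering, Eq. (9) gives the thick-slab correction, and Eqs. (15) and (16) give the thin-slab divergence. Both limits relate $D_L$ to the decay rate, so they can be tested by measuring the width and lifetime of the same pulse.

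We have not proved $D_L>D_0$ at intermediate thicknesses for every HG anisotropy $g>0$, although the simulations of Refs. [4,5] support it. Our thin-slab law also assumes nonreflecting faces. Theorem 4 shows that any general proof of the inequality must restrict the phase function, since the inequality fails in thick slabs when $\sigma_2/\sigma_1<4/5$.
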